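\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\IR{{\mathbb R}}\def\IC{{\mathbb C}}\def\IF{{\mathbb F}}
\def\bM{{\mathbb M}}\def\bB{{\mathbb B}}\def\bH{{\mathbb H}}
\def\cI{{\mathcal I}}\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}\def\cO{{\mathcal O}}\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}\def\cY{{\mathcal Y}}
\DeclareMathOperator{\tr}{Tr}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title{Matrix norms determined by the face lattice of the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex body is projectively unique if every convex body with an isomorphic lattice of faces is projectively equivalent to it. On real or complex $m\times n$ matrices with $3\le m\le n$, we prove this property for the unit balls of the operator norm, the trace norm, and the Ky-Fan $k$-norms with $3\le k\le m-2$. It fails for the Ky-Fan $(n-1)$-norm on $n\times n$ matrices.
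\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a convex body in a finite-dimensional real space. A face of $D$ is a convex subset that contains every segment of $D$ whose midpoint it contains. The faces form a lattice under inclusion. Two convex bodies are projectively equivalent if the cones over them are linearly isomorphic, and then their face lattices are isomorphic. We call $D$ \emph{projectively unique} if, conversely, every convex body whose face lattice is isomorphic to that of $D$ is projectively equivalent to $D$. The isomorphism is not assumed to be continuous, and the two dimensions are not assumed to agree. This is a strong requirement: for instance, all strictly convex bodies of dimension at least two have the same face lattice.

\medskip
Projectively unique polytopes are a classical subject; see \cite{PS,AZ}. Much less is known about other bodies. The closest work is that of Labardini-Fragoso, Neumann-Coto and Takane \cite{LNT} on bodies whose faces form a projective space. They proved that the set of real $3\times3$ density matrices is projectively unique. For the other sets of density matrices they obtained a face-preserving homeomorphism, and they asked whether there is always a projective equivalence.

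\medskip
We study the same problem for the unit balls of matrix norms. Let $\bM_{m,n}$ be the space of $m\times n$ matrices over $\IF=\IR$ or $\IC$, where $m\le n$. For $1\le k\le m$, the Ky-Fan $k$-norm is the sum of the $k$ largest singular values, and we denote its unit ball by $\bB_k$. The cases $k=1$ and $k=m$ are the operator norm $\|\cdot\|$ and the trace norm. The faces of these balls are well understood \cite{Sa,BGH}, and they have been used to describe linear preservers \cite{KLPS} and isometries between unit spheres \cite{Mori}. In those results a linear or metric structure is given along with the faces. We know of no earlier result that recovers $\bB_k$, for any $m\ge3$, from its face lattice alone.

In Section \ref{sec2} we show, for $m\ge3$, that $\bB_k$ is projectively unique whenever $k\notin\{2,m-1\}$. This settles the problem for the operator norm and the trace norm in all these sizes. In Section \ref{sec3} we show that uniqueness fails for $k=m-1$ when $m=n$. The cases that we do not decide are listed in Section \ref{sec4}.

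\section{Results on projective uniqueness}\label{sec2}

Our main result is the following.

\begin{theorem}\label{main}
Let $3\le m\le n$, and let $k=1$, $k=m$, or $3\le k\le m-2$. Every convex body whose face lattice is isomorphic to that of $\bB_k$ is projectively equivalent to $\bB_k$.
\end{theorem}

\begin{corollary}\label{cor}
Let $m,n,k$ be as in Theorem \ref{main}. If the unit ball of a finite-dimensional real normed space has the same face lattice as $\bB_k$, then the space is real-linearly isometric to $\bM_{m,n}$ with the Ky-Fan $k$-norm.
\end{corollary}

The corollary follows by taking $K_1=K_2=\{\pm I\}$ in the next lemma.

\begin{lemma}\label{sym}
Let $D_1,D_2$ be projectively equivalent convex bodies, with $D_2$ semialgebraic. Suppose $D_i$ is invariant under a compact linear group $K_i$ that fixes no nonzero vector. Then there is a linear isomorphism $L$ with $L(D_1)=D_2$ such that $LK_1L^{-1}$ and $K_2$ preserve a common inner product.
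\end{lemma}

\begin{proof}
The automorphism group of the cone over $D_2$ is semialgebraic, so it has finitely many components. Its maximal compact subgroups are therefore conjugate \cite[Chapter XV]{Ho}. Hence we may choose the isomorphism of cones so that it carries $K_1$ into a compact group of automorphisms containing $K_2$. This group preserves an inner product, an interior vector of the cone, and an interior functional of the dual cone. Each $K_i$ fixes only one such vector and one such functional, up to scale. So the isomorphism preserves the origin and the hyperplane at infinity.
\end{proof}

We now fix notation. Let $3\le m\le n$, $N=m+n$ and $d=\dim_\IR\IF$. Write $\bH_j$ for the $j\times j$ Hermitian matrices, $\bH(W)$ for the members of $\bH_N$ with range in $W$, and `psd' for positive semidefinite. Over $\IR$, Hermitian means symmetric, unitary means orthogonal, and imaginary scalars are zero. Matrices are paired by $\langle X,Y\rangle=\re\tr X^*Y$. Put
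$$Q=I_m\oplus(-I_n),\qquad G=\{g:g^*Qg=Q\},\qquad \Gamma=\{u\in\IF^N\setminus\{0\}:u^*Qu=0\},$$
and let $K\subseteq G$ be the group of block-diagonal unitaries. The set $\Gamma$ is a connected analytic manifold.

The symbol $\perp$ always refers to the form $Q$. A subspace $W$ is \emph{isotropic} if $W\subseteq W^\perp$, and $\cI_j$ is the manifold of isotropic subspaces of dimension $j$. The members of $\cI_1,\cI_2,\cI_3$ are called \emph{points}, \emph{lines} and \emph{planes}. We use the same letter for $u\in\Gamma$ and the point it spans. Points $u,v$ are \emph{collinear} if $u^*Qv=0$. The group $K$ is transitive on isotropic flags of each type.

A property is \emph{generic} if it holds on a comeagre set. We use Baire's theorem in the following form: if a property is generic on a homogeneous space, then any countable family of elements can be moved, by a group element arbitrarily near the identity, so that all its members have the property.

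Each $W\in\cI_j$ has a basis $(x_i,y_i)\in\IF^m\oplus\IF^n$ in which both $(x_i)$ and $(y_i)$ are orthonormal. Setting $E_W=\sum x_iy_i^*$ identifies $\cI_j$ with the partial isometries of rank $j$. For isotropic subspaces $A,B$ and for $W\in\cI_k$, define
\begin{gather*}
\Sigma(A)=\conv\{E_u:u\in\cI_1,\ u\subseteq A\},\qquad
\Delta(B)=\conv\{E_U/k:U\in\cI_m,\ U\supseteq B\},\\
M(W)=\{X\in\bB_k:\langle E_W,X\rangle=1\}.
\end{gather*}
The known description of the faces of $\bB_k$ then reads as follows.

\begin{proposition}\label{faces}
The maximal proper faces of $\bB_k$ are the sets $M(W)$. The other nonempty proper faces are $\Sigma(A)$, $\Delta(B)$ and, for $A\subseteq B$, $\conv(\Sigma(A)\cup\Delta(B))$, where $0<\dim A<k<\dim B$. Moreover,
$$\Sigma(A)\subseteq M(W)\iff A\subseteq W,\qquad \Delta(B)\subseteq M(W)\iff W\subseteq B,$$
and every proper face is an intersection of maximal ones. The polar body of $\bB_k$ is $\conv\{E_W:W\in\cI_k\}$, and all its faces are exposed.
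\end{proposition}

This is a special case of the results in \cite{Sa,BGH}. Concretely, if $E_W=I_k\oplus0$, the cone over $M(W)$ consists of the matrices $X_1\oplus X_2$ with $X_1-\|X_2\|I_k$ psd, and its relative boundary is where this difference is singular; see \cite[Section 2]{KLPS}. The list is obtained by writing a boundary matrix as $((X_1-sI)\oplus0)+(sI\oplus X_2)$ with $s=\|X_2\|$. Notice that the whole group $G$ acts on the face lattice.

For the rest of this section let $k\ne2$, and let $F\mapsto F'$ be an isomorphism from the face lattice of $\bB_k$ onto that of a convex body $D$. We regard $D$ as a base of a cone $C$ spanning a space $V$, with dual cone $C^*$. Put
$$F^\triangle=\{\psi\in C^*:\psi|_{F'}=0\},\qquad P_W=M(W)^\triangle .$$
Since maximal faces are exposed, all faces of $D$ are exposed, and every nonzero member of $P_W$ exposes $M(W)'$. The proof has four steps.

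\smallskip
{\bf Step 1.} The isomorphism is automatically continuous. This determines $\dim V$ and controls the dimensions of the cones $F^\triangle$.

{\bf Step 2.} For $k\ge3$, the ray through $E_u'$ is spanned by $\pi(uu^*)$ for one linear map $\pi\colon\bH_N\to V$.

{\bf Step 3.} The dimension bounds force $\pi$ to have a large kernel. From the low-rank matrices in this kernel we recover a splitting $\IF^N=\IF^m\oplus\IF^n$. This is the main step.

{\bf Step 4.} We identify $D$ for $k\ge3$, and reduce the case $k=1$ to the case $k=m$.

\subsection{Continuity and dimensions}

\begin{lemma}\label{cont}
{\rm (a)} If $W_j\to W$ in $\cI_k$, $\psi_j\in P_{W_j}$ and $\psi_j\to\psi$, then $\psi\in P_W$.

{\rm (b)} The map $X\mapsto X'$ is continuous on the extreme points of $\bB_k$.
\end{lemma}

\begin{proof}
We first prove a claim. \emph{Let $\kappa$ map a compact metric space $Y$ onto $\cI_1$. If the pairs in $Y\times Y$ with collinear images form a closed set, then $\kappa$ is continuous.}

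Let $\Pi$ be spanned by $(e_1,0),(0,e_1),(0,e_2)$. Since $\Pi^\perp$ is spanned by isotropic vectors, the set of points in $\Pi$ has compact preimage. Hence so does the set of points collinear with some point in $\Pi$. The complement of the latter set is
$$O_+=\{(x,y):|x_1|^2>|y_1|^2+|y_2|^2\}.$$
Thus $\kappa^{-1}(O_+)$ is open, and likewise $\kappa^{-1}(gO_+)$ is open for $g\in G$. Define $O_-$ by the opposite strict inequality. The open set $O_+\times O_-$ contains the collinear pair $(e_1,e_3),(e_3,e_1)$, and so it also contains noncollinear pairs. By Witt's theorem, every pair of distinct points lies in some $gO_+\times gO_-$. If $z_j\to z$ and $\kappa(z_j)\to u\neq\kappa(z)$, we would therefore have $\kappa(z_j)\in gO_+\cap gO_-=\emptyset$ for large $j$. This proves the claim.

Suppose $k\ge3$. Let $Y=\{E_u'\}$ and $\kappa(E_u')=u$. Points $u,v$ are collinear exactly when $[E_u',E_v']\subseteq\partial D$, which is a closed condition. To see that $Y$ is closed, suppose $E_{u_j}'\to z\notin Y$. By Proposition \ref{faces} there is a line $\ell_0$ such that $z\in M(W)'$ implies $W\subseteq\ell_0^\perp$. The line $\ell=Q\ell_0$ satisfies $\ell\cap\ell_0^\perp=0$. Each $u_j$ is collinear with a point of $\ell$, so in the limit a segment in $\partial D$ joins $z$ to $\Sigma(\ell)'$. Then $z\in M(W)'$ for some $W$ with $W\cap\ell\ne0$, a contradiction. Thus $\kappa$ is a homeomorphism. In (a), it follows that $\psi$ vanishes at all $E_u'$ with $u\subseteq W$, and hence on the face $M(W)'$ that they generate.

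Suppose $k=1$. Put $\delta(z)=\dim B$ for $z$ in the relative interior of $\Delta(B)'$, where $\Delta(0)=\bB_1$. For $1\le j\le m$, we have $\dim B\ge j$ if and only if $B\cap A^\perp\ne0$ for every $A\in\cI_{j-1}$. This says that $z$ is joined to every such $\Delta(A)'$ by a segment in $\partial D$. So $\delta$ is upper semicontinuous.

Let $Y$ be the set of unit vectors in $\bigcup_uP_u$, and put $\kappa=u$ on $P_u$. Suppose $\psi_j\in Y\cap P_{u_j}$ converge to $\psi$, and let $\Delta(B)'$ be the face exposed by $\psi$. Choose $U\in\cI_m$ with $U\cap B=0$, and put $U_j=u_j+(U\cap u_j^\perp)$. By semicontinuity, the points $E_{U_j}'$ accumulate at some $E_{U_\infty}'$, and $U_\infty\supseteq B$. Semicontinuity at the midpoints of $[E_U',E_{U_j}']$ gives $\dim(U\cap U_\infty)\ge m-1$. Hence $\dim B=1$, and $Y$ is closed. Points $u,v$ are collinear exactly when $M(u)'$ meets $M(v)'$, which is a closed condition on $Y\times Y$. The claim now gives (a).

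Finally, let $k<m$ and $U_j\to U$ in $\cI_m$. By (a), each limit point of $(E_{U_j}/k)'$ lies in $M(W)'$ for all $W\subseteq U$, so it equals $(E_U/k)'$. This completes (b).
\end{proof}

Let $\nu(F)$ be the dimension of the normal cone of $\bB_k$ along a proper face $F$. From the description of the polar body,
$$\nu(\Sigma(\ell))=d(m-2)(n-2)+1\quad(\ell\in\cI_2,\ k\ge3),\qquad \nu(\Delta(B))=\dim\bH_j\quad(B\in\cI_j,\ j>k).$$
The next proof uses barycentric extension, as in \cite{LNT}.

\begin{lemma}\label{dim}
{\rm (a)} We have $\dim V=dmn+1$, and $\dim F^\triangle\ge\nu(F)$ for each nonempty proper face $F$. If equality holds, the image $C_F$ of $C$ in $(\Span F^\triangle)^*$ is a closed pointed cone dual to $F^\triangle$. Its faces correspond bijectively to the faces of $D$ containing $F'$.

{\rm (b)} For $j>k$, a generic $B\in\cI_j$ satisfies $\dim\Delta(B)^\triangle=\dim\bH_j$.

{\rm (c)} If $W$ ranges over a dense subset of $\cI_k$, the cones $P_W$ generate $C^*$ as a closed convex cone.
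\end{lemma}

\begin{proof}
The nonempty proper faces of $\bB_k$ form finitely many $K$-orbits, hence a compact space in which inclusion is a closed relation. Choose, $K$-equivariantly, probability measures $\mu_F$ whose supports are the sets of extreme points of these faces. The points $b(F)=\int X\,d\mu_F$ and $b'(F)=\int X'\,d\mu_F$ are relatively interior to $F$ and $F'$. By Lemma \ref{cont} they depend continuously on $F$.

Each point of $\partial\bB_k$ is a convex combination $\sum t_ib(F_i)$ with $t_i>0$ and $F_1\subsetneq\dots\subsetneq F_r$. This expression is unique: $F_r$ is the face generated by the point, and the other terms are found by projecting from $b(F_r)$ to the relative boundary of $F_r$. The same holds in $\partial D$. By compactness, $\sum t_ib(F_i)\mapsto\sum t_ib'(F_i)$ is a homeomorphism $\partial\bB_k\to\partial D$ taking each $F$ onto $F'$. Thus $\dim V=dmn+1$. In (c), the faces $M(W)'$ cover a dense subset of $\partial D$. Their supporting half-spaces therefore cut out $C$, and (c) follows by duality.

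The dual of $C_F$ is $F^\triangle$, so $C_F$ has a bounded base $D_F$ of dimension $\dim F^\triangle-1$. Since all faces of $D$ are exposed, the faces of $C_F$ correspond to those of $D$ containing $F'$. The weighted chains of proper faces strictly containing $F$ form a sphere of dimension $\nu(F)-2$: they parametrize the relative boundary of the face conjugate to $F$ in the polar body. Using the normalized images of the points $b'(F_i)$, we map this sphere continuously into $D_F\cap\partial D_F$. The map is injective by the same uniqueness argument. This gives the inequality in (a). If equality holds, the map is onto $\partial D_F$ by invariance of domain, so $D_F$ is closed.

The relative interiors of the faces $\Delta(B)'$, $B\in\cI_j$, form a bundle over $\cI_j$ whose total space is a topological manifold of dimension $s=dmn-\dim\bH_j$. By the Anderson--Klee theorem \cite[Theorem 2.2.5]{Sch}, the points of $\partial D$ whose normal cone has dimension greater than $dmn-s$ are covered by countably many compact sets of finite $(s-1)$-dimensional Hausdorff measure. These sets have topological dimension less than $s$, so they are nowhere dense in the manifold. This proves (b).
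\end{proof}

\subsection{Hermitian parametrizations}

Call a vector-valued map \emph{Hermitian} if it has the form $u\mapsto\pi(uu^*)$ with $\pi$ real-linear. We write $u\odot v=uv^*+vu^*$. For $u\ne0$, this matrix vanishes exactly when $v$ is an imaginary multiple of $u$.

For $\IF=\IR$, the first lemma is essentially \cite[Theorem 3]{LNT}, and the four-point argument in its proof also comes from that paper. Projection from the span of a line is a standard device in the characterization of Veronese varieties; see \cite{KSV,DV}.

\begin{lemma}\label{plane}
Let $f$ be a continuous injection from the projective plane of $\IF^3$ into the extreme rays of a closed pointed cone. Suppose that for each projective line $\ell$ there is an exposed face $C_\ell$ whose nonzero proper faces are exactly the rays $f(u)$, $u\in\ell$. Then there is an injective linear map $\pi$ on $\bH_3$ such that $\pi(uu^*)$ generates $f(u)$ for all $u\neq0$.
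\end{lemma}

\begin{proof}
Put $V_\ell=\Span C_\ell$. If distinct lines $\ell,p$ meet at $u$, then $V_\ell\cap V_p=\Span f(u)$. Indeed, any other vector $z$ of the intersection lies neither in the cone nor in its negative. Taking two-dimensional sections, we write $z=a-a'=b-b'$, where $a,a'$ lie on distinct extreme rays of $C_\ell$ and $b,b'$ on distinct extreme rays of $C_p$. Some face $C_q$ contains $a+b'=a'+b$, and hence all four vectors. This gives $\ell=q=p$, a contradiction.

Fix $\ell=\ker\lambda$ and a nonnegative functional $\varphi$ exposing $C_\ell$. For $u\notin\ell$, let $\rho(u)$ be the class modulo $V_\ell$ of the vector in $f(u)$ with $\varphi=1$. Let $p\neq\ell$. On $C_p\cap\{\varphi=1\}$, the fibres of the quotient map are half-lines. The endpoint of each is extreme, and its other points are relatively interior. So $\rho$ maps $p\setminus\ell$ bijectively onto a relatively open convex set $\Omega_p$. Denote its affine hull by $A_p$. Since any two points lie on a line, $\rho$ is injective and its image $\Omega$ is convex and relatively open. Two different sets $\Omega_p,\Omega_q$ share at most one point. It follows that $\Omega\cap A_p=\Omega_p$, and that $A_p\cap A_q$ is a single point whenever $\Omega_p$ meets $\Omega_q$.

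Take $x\in\Omega\setminus\Omega_p$, and let $\Omega_q$ be the unique parallel to $\Omega_p$ through $x$. If $z\in A_p\setminus\Omega_p$, the ray from $x$ to $z$ starts inside some $\Omega_{q'}$, and $z\in A_{q'}$. Then $\Omega_{q'}$ cannot meet $\Omega_p$, so $q'=q$. If $A_p\setminus\Omega_p$ were nonempty, it would have interior in $A_p$, and we would get $A_p\subseteq A_q$, which is absurd. Hence $\Omega_p=A_p$, and $\Omega$ is an affine space. Applying the same reasoning to rays from $x$ parallel to $A_p$ shows that parallel lines have the same space of directions. Thus $\rho$ preserves nondegenerate parallelograms. By continuity it is a real-affine bijection from $\{\lambda=1\}$ onto $\Omega$. Consequently every $V_p$ has dimension $d+2$, and the rays $f(u)$ span a space of dimension $(d+2)+(2d+1)=\dim\bH_3$.

Let $\tilde f(u)\in f(u)$ have length $|u|^2$, and let $\cF$ be the space of functions $\psi\circ\tilde f$ with $\psi$ a linear functional. We have shown that the members of $\cF$ vanishing on $\ker\lambda$ are exactly the functions $g_\lambda\re(\bar\lambda\mu)$, where $\mu$ is a linear form and $g_\lambda=(\varphi\circ\tilde f)/|\lambda|^2$ is positive off $\ker\lambda$. If $\lambda,\mu$ are independent, this function also vanishes on $\ker\mu$, so it equals $g_\mu\re(\bar\mu\eta)$ for some $\eta$. The indefinite form $\re(\bar\lambda\mu)$ and the form $\re(\bar\mu\eta)$ then have the same signs, so they are proportional. Thus $g_\lambda/g_\mu$ is constant. After rescaling, the functions $g_\lambda$ agree on their overlaps and define one positive function $g$. Now $g^{-1}\cF$ contains all Hermitian forms, and by dimension it contains nothing else. So $\tilde f/g$ is the required map.
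\end{proof}

We need two algebraic lemmas. Polynomials on $\IF^N$ are understood in the real coordinates.

\begin{lemma}\label{degree}
Let $\cO$ be a nonempty open set of planes, and let $X$ be a vector-valued map on their nonzero vectors. Suppose $qX$ is polynomial for some polynomial $q\not\equiv0$ on $\Gamma$. Suppose also that on each $W\in\cO$ the map $X$ is a nonconstant quotient $\Psi_W/\tau_W$, with $\Psi_W$ Hermitian and $\tau_W$ a positive definite Hermitian form. Then there are a Hermitian map $\Psi$ and a Hermitian form $\tau$ on $\IF^N$ such that, for $W$ in a dense subset of $\cO$, the pair $(\Psi,\tau)|_W$ is a nonzero real multiple of $(\Psi_W,\tau_W)$.
\end{lemma}

\begin{proof}
The coordinate ring of a nondegenerate quadratic cone in at least five variables is factorial (the Klein--Nagata theorem \cite[Section 11]{Fo}). Write $X=\Psi/\tau$ in lowest terms in the coordinate ring of $\Gamma$. Since $X(cu)=X(u)$, the polynomials $\Psi,\tau$ are homogeneous of a common degree $e>0$. If $\IF=\IC$, they are also invariant under unimodular scalars. Their common zero set $Z$ in the complexified projective quadric has codimension at least two.

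Let $\Pi$ be the real span of two $\IF$-independent vectors in a member of $\cO$. It defines a line in the complexified quadric. The complexification of the identity component of $G$ is transitive on a Zariski open set containing this line. For $\IF=\IR$ this set is the whole quadric; for $\IF=\IC$ it is the part where $u$ and $\bar u$, now independent variables, are both nonzero. By Kleiman's theorem \cite{Kl}, a general translate of the line misses $Z$. Real group elements near the identity are Zariski dense. So we may assume that the line misses $Z$, that $\Pi\subseteq W\in\cO$, and that $q|_\Pi\not\equiv0$.

On $\Pi$ we have $\tau\Psi_W=\tau_W\Psi$, and $\tau,\Psi$ have no common factor. So $\tau|_\Pi$ divides the irreducible real form $\tau_W|_\Pi$. Hence $e=2$, and $\Psi,\tau$ are Hermitian. The same identity holds on each $W\in\cO$ with $q|_W\not\equiv0$. There $\tau_W$ is irreducible and does not divide all entries of $\Psi_W$, so it divides $\tau|_W$, which is nonzero because $\tau$ divides $q$.
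\end{proof}

\begin{lemma}\label{null}
Let $Z$ be a plane or the set $\Gamma$. Let $\Psi$ be a Hermitian map into $\bH_N$ such that $y^*\Psi(u)y=0$ whenever $u\in Z\setminus\{0\}$ and $y^*u=0$. Then $\Psi(u)=u\odot Ju$ on $Z$ for some $\IF$-linear map $J$.
\end{lemma}

\begin{proof}
Complexify the variables $u\in\Span Z$ and $y\in\IF^N$, treating $u,\bar u,y,\bar y$ as independent when $\IF=\IC$. Consider the ideal generated by $y^*u$ and $u^*y$ (one generator if $\IF=\IR$), together with $u^*Qu$ if $Z=\Gamma$. Where $u$ and $\bar u$ are nonzero, the generators have independent differentials, and the zero set is a vector bundle over an irreducible variety. The rest of the zero set has smaller dimension. So the ideal defines an irreducible, generically reduced complete intersection, and is prime. There are smooth real points, so the real points are Zariski dense. Therefore $y^*\Psi(u)y$ belongs to the ideal. Comparing degrees gives
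$$y^*\Psi(u)y=(y^*J_1u)(u^*y)+(y^*u)(u^*J_2^*y)\qquad(u\in Z)$$
with $J_1,J_2$ linear. Take real parts and put $J=(J_1+J_2)/2$.
\end{proof}

\begin{proposition}\label{glue}
Let $f$ be a continuous map from $\cI_1$ to the unit sphere of a Euclidean space. Suppose that for each plane $W$ there is an injective linear map $\pi_W$ on $\bH(W)$ such that $\pi_W(uu^*)$ is a positive multiple of $f(u)$ for $0\ne u\in W$. Then there is a linear map $\pi$ on $\bH_N$ whose restriction to each $\bH(W)$ is a positive multiple of $\pi_W$.
\end{proposition}

\begin{proof}
For unit vectors $u,v$ in a plane $W$, put $r(u,v)=|\pi_W(vv^*)|/|\pi_W(uu^*)|$. If $u,v$ are independent, the parallelogram law gives the only linear relation among $f(u),f(v),f(u+v),f(u-v)$. So $r(u,v)$ is independent of $W$ and continuous on pairs of distinct collinear points. Three pairwise collinear points lie in a plane, and thus satisfy $r(u,v)r(v,w)=r(u,w)$.

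Fix a point $p$, and set $a(u)=r(p,x)r(x,u)$, where $x$ is collinear with both $p$ and $u$. This does not depend on $x$. That is clear if $p,u$ are collinear. Otherwise $p^\perp\cap u^\perp$ has signature $(m-1,n-1)$, so any two of its points are collinear with a third, and collinear choices of $x$ give the same value. If $u,v$ are collinear, we may choose the same $x$ on a line through them, which gives $r(u,v)=a(v)/a(u)$. To see that $a$ is continuous at $u_0$, fix $w$ not collinear with $u_0$ and write $a(u)=a(w)r(w,x)r(x,u)$ with $x$ depending continuously on $u$. Thus $\phi(u)=|u|^2a(u)f(u)$ is continuous on $\Gamma$, and on each plane it is a positive multiple of $\pi_W(uu^*)$.

It remains to show that $\phi$ is Hermitian. By the Peter--Weyl theorem, $\phi$ is a locally uniform limit of $K$-finite maps $\phi_j(u)=\int_Kp_j(g)\phi(g^{-1}u)\,dg$. Each $\phi_j$ is Hermitian on every plane, and is an even polynomial on $\Gamma\cap\{|u|=1\}$. So Lemma \ref{degree} applies to $(\phi_j(u),uu^*)/|u|^2$. The resulting function $\tau(u)/|u|^2$ is constant on every plane, hence constant, and so $\phi_j$ is Hermitian. The Hermitian maps form a finite-dimensional space, which therefore contains $\phi$.
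\end{proof}

\subsection{Recovering the block decomposition}

For a real subspace $\cL\subseteq\bH_N$, write $\cN\subseteq\bH_N$ for its annihilator and $\cL_W=\{h\in\cL:hW=0\}$.

\begin{proposition}\label{core}
Suppose $\cL$ has the following properties.
\begin{itemize}
\item[(i)] It contains $Q$ and a positive definite matrix.
\item[(ii)] If $S\neq S'$ are psd and each has its range in a plane, then $S-S'\notin\cN$.
\item[(iii)] For each plane $W$ there is a psd $h\in\cL$ with $W\subseteq\ker h\subseteq W^\perp$.
\item[(iv)] For each line $\ell$, the codimension of $\cL_\ell$ in $\cL$ is at most $2d(N-2)+1$.
\end{itemize}
Then there is $g\in G$ such that every matrix in $g^*\cL g$ has the form
$\left(\begin{smallmatrix}aI_m&Y\\Y^*&bI_n\end{smallmatrix}\right)$.
\end{proposition}

\begin{proof}
For isotropic $W$, let $\cT_W$ be the real span of the matrices $w\odot v$ with $w\in W$ and $v\in\IF^N$. Equivalently, $X\in\cT_W$ means that $y^*Xy=0$ whenever $y^*W=0$. Put $\cN_W=\cN\cap\cT_W$. The annihilator of $\cT_W$ in $\cL$ is $\cL_W$. For a line $\ell$ we have $\dim\cT_\ell=2d(N-2)+d+2$, so (iv) gives
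\begin{equation}\label{lower}
\dim\cN_\ell\ge d+1=\dim\bH_2-1 .
\end{equation}
Also, every $y$ satisfies $y^*w=0$ for some nonzero $w\in\ell$, so
\begin{equation}\label{cap}
\textstyle\bigcap_{0\neq w\in\ell}\cT_w=0.
\end{equation}

Call a plane $W$ \emph{regular} if $\dim\cL_W$ is constant near $W$ and no nonzero $X\in\cN_W$ satisfies $XQW=0$. Both conditions are open, and the first is dense. To see that the second is dense, consider the manifold of psd matrices whose range is a plane. By (ii), its projection to $\bH_N/\cN$ is injective, hence an immersion on a dense set. Its tangent space at a matrix with range $W$ contains all $w\odot v$ with $w\in W$ and $v\in W^\perp$. These matrices span $\{X\in\cT_W:XQW=0\}$, which proves the assertion.

\medskip
\emph{The space $\cN_W$ for a regular plane.}
Take $h$ as in (iii) and $X\in\cN_W$. For a skew-Hermitian $R$, put $g_t=e^{tQR}\in G$. By regularity there is a smooth curve $h_t\in\cL_{g_tW}$ with $h_0=h$. We have $\tr(h_tX)=\tr(h_tg_tXg_t^*)=0$. Subtracting and differentiating gives $\re\tr(RXhQ)=0$ for all $R$. Hence
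$$S=XhQ$$
is Hermitian. Its range lies in $W$. If $X\in\cN_A$ for a subspace $A\subseteq W$, its range lies in $A$.

Since $\ker h\subseteq W^\perp$, the range of $h$ contains $QW$. So $T_W=Qh^+Q$ is positive definite on $W$, where $h^+$ is the Moore--Penrose inverse. For $w\in W$,
\begin{equation}\label{XQ}
XQw=Xhh^+Qw=ST_Ww .
\end{equation}
Also $0=\tr(QX)=2\re\tr(XQ|_W)=2\tr(ST_W)$. For $A\subseteq W$ write $\bH_0(A)=\{S\in\bH(A):\tr(ST_W)=0\}$. By \eqref{XQ} and regularity, $X\mapsto S$ maps $\cN_A$ injectively into $\bH_0(A)$. In particular $\cN_u=0$ for each point $u\subseteq W$. For lines the map is onto, by \eqref{lower}. As the spaces $\bH_0(\ell)$ span $\bH_0(W)$, we obtain an inverse
$$\Phi\colon\bH_0(W)\to\cN_W,\qquad \Phi(\bH_0(\ell))=\cN_\ell\quad\text{for all lines }\ell\subseteq W.$$

Put $\tau_W(w)=w^*T_Ww$, and fix $S_0\in\bH(W)$ with $\tr(S_0T_W)=1$. For $y\in\IF^N$ define
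$$c(y)=y^*\Phi(ww^*-S_0)y,\qquad\text{where } w\in W,\ \tau_W(w)=1,\ y^*w=0 .$$
This does not depend on $w$: two choices lie in a line $\ell$ with $y^*\ell=0$, and $\Phi(\bH_0(\ell))\subseteq\cT_\ell$. Since $\dim W=3$, one $w$ serves for all $y$ in any given two-dimensional subspace. By the Jordan--von Neumann argument, $c(y)=y^*Oy$ for some $O\in\bH_N$. Lemma \ref{null} now gives a linear map $J_W$ with
$$\Phi(ww^*-\tau_W(w)S_0)-\tau_W(w)O=w\odot J_Ww\qquad(w\in W).$$
Thus $\Phi(S)=J_WS+SJ_W^*$. Substituting in \eqref{XQ} shows that $QJ_W$ and $T_W$ define the same form on $W\times W$. We have found $J_W$ and a class $o_W\in\bH_N/\cN$ such that
\begin{equation}\label{local}
\begin{gathered}
QJ_W\text{ defines a positive definite Hermitian form }\tau_W\text{ on }W,\\
w\odot J_Ww\equiv\tau_W(w)\,o_W\pmod{\cN}\qquad(w\in W).
\end{gathered}
\end{equation}

\medskip
\emph{The class $o_W$ does not depend on $W$.}
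Let $(J_1,\tau_1,o_1)$ and $(J_2,\tau_2,o_2)$ satisfy \eqref{local} on regular planes, possibly equal, that contain a common line $\ell$. By dimension, $\cN_\ell$ consists of the matrices $J_iS+SJ_i^*$ with $S\in\bH(\ell)$ traceless for $\tau_i$. So $X\mapsto XQ|_\ell$ maps $\cN_\ell$ bijectively onto the traceless $\tau_i$-selfadjoint operators on $\ell$. These operators determine $\tau_i|_\ell$ up to a positive factor. Rescaling $J_2$, which leaves $o_2$ unchanged, we may assume $\tau_1=\tau_2$ on $\ell$. Then $J_1S+SJ_1^*=J_2S+SJ_2^*$ for all traceless $S$. Hence $w\odot(J_1-J_2)w/\tau_1(w)$ is constant on $\ell\setminus\{0\}$. By \eqref{cap} it is zero, so $o_1=o_2$.

In particular, $W\mapsto o_W$ is well defined and semialgebraic. It is therefore continuous on a dense open set $\cO$ of regular planes. Any two planes are joined by a finite chain of planes in which consecutive members share a line. We may move a chain by elements of $K$ arbitrarily near the identity so that all its members are regular. By continuity, $o_W$ has a constant value $o$ on $\cO$. Pairing \eqref{local} with $Q$ gives $\langle Q,o\rangle=2$.

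\medskip
\emph{A global operator.}
For $0\ne u\in W\in\cO$, the real-linear system $u\odot v\equiv o$, $\operatorname{Im}u^*v=0$ has exactly one solution $v$, since $\cN_u=0$. By Cramer's rule, $X(u)=u\odot v$ is rational in $u$. On $W$ it equals $u\odot J_Wu/\tau_W(u)$, and it is nonconstant by \eqref{cap}. Lemma \ref{degree} and continuity give Hermitian $\Psi,\tau$ with $\Psi(u)\in\cT_u$ and $\Psi(u)\equiv\tau(u)o$ on all of $\Gamma$. By Lemma \ref{null}, $\Psi(u)=u\odot Ju$ for a linear operator $J$ on $\IF^N$.

On a dense set of planes, $J$ differs from a nonzero real multiple of $J_W$ by an imaginary scalar. So $R=QJ-J^*Q$ satisfies $v^*Ru=0$ for all collinear $u,v$. As $u^\perp$ is spanned by isotropic vectors, every $u\in\Gamma$ is an eigenvector of $QR$. Therefore $R$ is an imaginary multiple of $Q$. After adding an imaginary scalar to $J$, the matrix $T=QJ$ is Hermitian. It is definite on some plane, and $\tau(u)=u^*Tu$ on $\Gamma$.

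A Hermitian form vanishing on $\Gamma$ is a multiple of $Q$. So pairing $u\odot Ju\equiv\tau(u)o$ with $h\in\cL$ gives
\begin{equation}\label{anti}
hJ+J^*h=a_hQ+b_hT\qquad(a_h,b_h\in\IR).
\end{equation}

\medskip
\emph{The operator $J$ is a multiple of an involution.}
With $A=Qh$, equation \eqref{anti} reads $AJ+JA=a_hI+b_hJ$. So $A$ commutes with $J^2$, that is, $J^2$ is selfadjoint for every $h\in\cL$. By (i), $J^2$ is diagonalizable with real eigenvalues, and its eigenspaces are orthogonal for every $h\in\cL$. Changing the sign on one eigenspace thus preserves all forms in $\cL$, including $Q$. By (ii), this map fixes every point, so it is scalar. Hence $J^2$ is scalar. After rescaling, $J^2=\mu I$ with $\mu\in\{0,-1,1\}$. Multiplying \eqref{anti} by $J$ on the right gives
\begin{equation}\label{last}
J^*hJ+\mu h=a_hT+\mu b_hQ .
\end{equation}

If $\mu=0$, the range of $J$ is isotropic and has dimension at least three. By \eqref{last}, the restrictions of $\cL$ to this range span a space of dimension at most one. This contradicts (ii).

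If $\mu=-1$, then $J$ preserves $\Gamma$ and reverses the sign of $\tau$. The eigenvectors of $J$ in $\IF^N$, if any, lie in two isotropic subspaces, whose removal leaves $\Gamma$ connected. So $\tau(u)=0$ for some $u\in\Gamma$ with $Ju\notin\IF u$. By \eqref{last}, each $h\in\cL$ takes the same value at $u$ and at $Ju$. This also contradicts (ii).

Thus $\mu=1$. The two eigenspaces of $J$ are $Q$-orthogonal, and both are nonzero since $\tau\not\equiv0$ on $\Gamma$. By \eqref{last}, every $h\in\cL$ restricts to a multiple of $Q$ on each of them. By (i), $Q$ is definite on each, necessarily with opposite signs. Choose $g\in G$ mapping $\IF^m\oplus0$ and $0\oplus\IF^n$ onto these eigenspaces.
\end{proof}

\subsection{The trace norm and the Ky-Fan norms for $3\le k\le m-2$}

\begin{proposition}\label{rankone}
Let $k\ge3$. After composing the lattice isomorphism with the action of an element of $G$, there is a linear map $\Theta\colon V^*\to\IR\oplus\bM_{m,n}$ and there are numbers $a_u>0$ such that
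$$\psi(E_u')=a_u\,(t-\langle Y,E_u\rangle)\qquad\text{for all }u\in\cI_1,\ \psi\in V^*,\text{ where }(t,Y)=\Theta\psi .$$
\end{proposition}

\begin{proof}
By Lemma \ref{cont}, we may apply Lemma \ref{plane} on every plane to the rays through the points $E_u'$. Proposition \ref{glue} gives a linear map $\pi\colon\bH_N\to V$ such that $\pi(uu^*)$ is a positive multiple of $E_u'$. It is injective on $\bH(W)$ for every plane $W$. Put $\cL=\pi^*(V^*)+\IR Q$. We check the hypotheses of Proposition \ref{core}. We use Finsler's lemma \cite{PT}: if $h\in\bH_N$ is nonnegative (positive) on $\Gamma$, then $h+tQ$ is psd (positive definite) for some real $t$.

An interior point of $C^*$ gives (i). If $S$ is psd with range in a plane and $W\in\cI_k$, then $\pi(S)$ lies in the cone over $M(W)'$ exactly when $W$ contains the range of $S$. So $\pi(S)$ determines this range, and then $S$. This is (ii).

For (iii), extend the given plane to $W\in\cI_k$. A nonzero member of $P_W$ yields a psd $h\in\cL$ such that the isotropic vectors of $\ker h$ are exactly those of $W$. If $x\in\ker h$ and $x^*Qw\neq0$ for some $w\in W$, then some $x+sw$ is isotropic. This forces $x\in W$, which is impossible. So $\ker h\subseteq W^\perp$.

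Finally, Finsler's lemma shows that $\pi^*$ maps $\Span\Sigma(\ell)^\triangle$ into $\cL_\ell+\IR Q$. By Lemma \ref{dim}(a), this span has codimension at most
$$dmn-d(m-2)(n-2)=2d(N-2)$$
in $V^*$. This proves (iv).

Now replace $\pi$ by $X\mapsto\pi(gXg^*)$, with $g$ from Proposition \ref{core}, and change the lattice isomorphism accordingly. For $u=(x,y)$ with $|x|=|y|=1$, each $\psi(\pi(uu^*))$ is then an affine function of $E_u=xy^*$. Its coefficients define $\Theta\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $k=m$]
The points $E_u'$ generate $C$. So $\Theta$ is injective, and it is bijective by Lemma \ref{dim}(a). It maps $C^*$ onto $\{(t,Y):\|Y\|\le t\}$, which is dual to the cone over $\bB_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $3\le k\le m-2$]
Let $0\neq\psi\in P_W$ and $\Theta\psi=(t,Y)$. The function $t-\langle Y,E_u\rangle$ is nonnegative and vanishes exactly for $u\subseteq W$. Hence
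$$t>0,\qquad Y=t(E_W+Z),\qquad E_W^*Z=0,\quad ZE_W^*=0 .$$
We will show that $Z=0$ for all $W$ in a dense set.

Call $B\in\cI_{k+2}$ good if $\dim\Delta(B)^\triangle=\dim\bH_{k+2}$. Fix a good $B$, and choose unitary coordinates with $E_B=I_{k+2}\oplus0$. For $\psi\in\Span\Delta(B)^\triangle$, let $\Lambda\psi$ be the leading $(k+2)\times(k+2)$ block of $tE_B-Y$, and let $\Lambda_0\psi$ be its Hermitian part. The subspaces $W\subseteq B$ in $\cI_k$ correspond to the subspaces $W_0\subseteq\IF^{k+2}$ of codimension two. If $0\ne\psi\in P_W$, both $\Lambda\psi$ and its adjoint vanish on $W_0$, and $\Lambda_0\psi$ is psd with kernel $W_0$.

In dimension at least three, every nonzero Hermitian form is semidefinite and nonzero on some two-dimensional subspace. So a family of psd matrices in which every two-dimensional range occurs spans all Hermitian matrices. Therefore $\Lambda_0$ is onto $\bH_{k+2}$, and it is bijective because $B$ is good. Put $\Lambda_1=\Lambda\Lambda_0^{-1}$. The same spanning property, in the Euclidean orthogonal complement of a vector $z$, shows that $Sz=0$ implies $\Lambda_1(S)z=\Lambda_1(S)^*z=0$. Thus $\Lambda_1(xx^*)=c(x)xx^*$. Summing over orthonormal bases, we see that each $x$ is an eigenvector of $\Lambda_1(I)$ with eigenvalue $c(x)$. So $c$ is constant, and every $\Lambda\psi$ is a scalar multiple of a Hermitian matrix.

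By Lemma \ref{dim}(b) and Baire's theorem, there is a dense set of $W$ for which the good subspaces are dense among all $B\supseteq W$. Fix such a $W$ and $0\neq\psi\in P_W$. Scalar multiples of Hermitian matrices form a closed set, so the last conclusion holds for this $\psi$ and every $B\supseteq W$. Let $s_1\ge s_2$ be the two largest singular values of $Z$. Using the corresponding singular vectors, choose $B$ so that
$$\Lambda\psi=0_k\oplus t\begin{pmatrix}1&-s_1\\ s_2&1\end{pmatrix}.$$
This is a multiple of a Hermitian matrix only if $s_2=-s_1$. Hence $Z=0$.

The vectors $(1,E_W)$ so obtained span $\IR\oplus\bM_{m,n}$. So $\Theta$ is onto, and hence bijective. By Lemma \ref{dim}(c), it maps $C^*$ onto the cone over $\conv\{E_W:W\in\cI_k\}$, the polar body of $\bB_k$.
\end{proof}

\subsection{The operator norm}

This case does not follow at once by duality, because $C^*$ might have faces that are not exposed. We have to rule them out.

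\begin{proof}[Proof of Theorem \ref{main} for $k=1$]
Call a plane $W$ good if $\dim\Delta(W)^\triangle=\dim\bH_3$. By Lemma \ref{dim}, generic planes are good. For a good plane, the cone $C_{\Delta(W)}$ is closed, and its faces form the projective plane dual to $W$. Its extreme rays pass through the images of the points $b'(\Delta(\ell))$, so they depend continuously on $\ell\subseteq W$. By Lemma \ref{plane} it is a psd cone. Dualizing, we get a linear map $\pi_W\colon\bH(W)\to V^*$ such that $P_w$ is the ray through $\pi_W(ww^*)$ for each point $w\subseteq W$.

Now let $W$ be any plane, and let $g_j\to I$ in $K$ with all $g_jW$ good. Normalize the maps $S\mapsto\pi_{g_jW}(g_jSg_j^*)$ and pass to a nonzero limit $\sigma$. By Lemma \ref{cont}(a), $\sigma(ww^*)\in P_w$ for $0\ne w\in W$. Suppose $\sigma(zz^*)=0$ with $z\ne0$, and let $w\in W$ be independent of $z$. Then $t\mapsto\sigma((w+tz)(w+tz)^*)$ is an affine map from $\IR$ into the pointed cone $C^*$, so it is constant. Its value lies in $P_w\cap P_{w+z}=0$. This gives $\sigma=0$, a contradiction. Hence
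\begin{equation}\label{select}
0\ne\sigma(ww^*)\in P_w\qquad(0\ne w\in W).
\end{equation}

We claim that every $P_u$ is a ray. The planes not contained in $u^\perp$ form an open set, on which the stabilizer of $u$ in $G$ is transitive by Witt's theorem. Take points $w_i\neq u$ converging to $u$ along a line, and through each of them a plane in this open set. By Baire's theorem we can move these data, fixing $u$, so that all the planes are good. Then each $P_{w_i}$ is a ray. Let $W$ be a plane containing their line.

There is a dense set of points $v$ for which the good planes are dense among the planes through $v$. Let $\varrho$ be an extreme ray of $P_u$, and hence of $C^*$. By Lemma \ref{dim}(c) and Milman's theorem, $\varrho$ is a limit of rays $P_{v_j}$ with $v_j$ in this dense set. By Lemma \ref{cont}(a), $v_j\to u$. We may therefore choose the elements $g_j$ above with $g_ju=v_j$, and then $\sigma(uu^*)\in\varrho$. By \eqref{select}, $\varrho=\lim_iP_{w_i}$. So $P_u$ has only one extreme ray, as claimed.

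Let $f(u)$ be the unit vector in $P_u$; it is continuous by Lemma \ref{cont}(a). Any linear map $\sigma$ satisfying \eqref{select} on an isotropic subspace is injective. Indeed, let $S_+,S_-$ be the positive and negative parts of a matrix in its kernel, with ranges $A_+,A_-$. The functional $\sigma(S_+)=\sigma(S_-)\in C^*$ vanishes on $\Delta(A_+)'$ and $\Delta(A_-)'$, and these faces generate $D$. So it is zero, and $S_+=S_-=0$.

Proposition \ref{glue} now gives a linear map $\pi\colon\bH_N\to V^*$ such that $\pi(uu^*)$ generates $P_u$ for all $u$. It is injective on $\bH(B)$ for each isotropic $B$. By Lemma \ref{dim}(c), the compact set $f(\cI_1)$ generates $C^*$. So the exposed face $\Delta(B)^\triangle$ is the isomorphic image of the psd cone in $\bH(B)$. Every proper face of $C^*$ lies in one of these faces, and hence is itself of this form. Thus a base of $C^*$ has the face lattice of $\bB_m$. By the case $k=m$, the cone $C^*$ is isomorphic to the cone over $\bB_m$. Hence $C$ is isomorphic to the cone over $\bB_1$.
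\end{proof}

\section{Results on the Ky-Fan $(n-1)$-norm}\label{sec3}

The value $k=m-1$ cannot in general be admitted in Theorem \ref{main}. Let $m=n\ge3$. Let $K_0$ be the group of maps $X\mapsto g_1Xg_2^*$, where $g_1,g_2$ are unitaries of determinant one. It acts irreducibly on the real space $\bM_{n,n}$. For $0\le c\le1/(2n)$, let $\cY_c$ be the $K_0$-orbit of $\diag(1,\dots,1,c)$, and put
$$D_c=\{X:\langle X,Y\rangle\le1\text{ for all }Y\in\cY_c\}.$$
This is a semialgebraic convex body, and $D_0=\bB_{n-1}$.

\begin{theorem}\label{flex}
Over both $\IR$ and $\IC$, the bodies $D_c$ have isomorphic face lattices, and no two of them are projectively equivalent.
\end{theorem}

\begin{proof}
For $W\in\cI_{n-1}$, let $Y_W$ be the unique member of $\cY_c$ that becomes $E_W$ when its last singular value is replaced by zero. The functional $\langle E_u,\cdot\rangle$ is maximal on $\cY_c$ exactly at those $Y_W$ with $u\subseteq W$.

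For an angle $\beta$, put $\alpha(\beta)=\arcsin(c\sin\beta)$; over $\IR$ only $\beta=0,\pi$ will occur. Since $|\alpha'|\le c$, both $\beta-\alpha$ and $\beta+(n-1)\alpha$ define homeomorphisms of the circle. For $U\in\cI_n$, define $\beta$ by $\det E_U=e^{i(\beta-\alpha)}$, and set $X_U=e^{i\alpha}E_U$. We claim that $\langle X_U,\cdot\rangle$ is maximal on $\cY_c$ exactly at those $Y_W$ with $W\subseteq U$.

It suffices to prove this over $\IC$. Write $Y=g(I-(1-c)vv^*)$, where $|v|=1$ and $g$ is unitary with $\det g=1$. Then $R=g^*X_U$ ranges over the unitaries of determinant $e^{i(\beta+(n-1)\alpha)}$. If its eigenvalues are $e^{i\theta_j}$, with $\cos\theta_n$ smallest, then
$$\langle X_U,Y\rangle=\re\tr R-(1-c)\re v^*Rv\le\sum_{j<n}\cos\theta_j+c\cos\theta_n .$$
Maximize the right side subject only to the determinant condition. The maximum is at least $n-1-c$, so $\cos\theta_j>0$ for $j<n$ at a maximizer. Lagrange's condition gives $\sin\theta_j=c\sin\theta_n$. Hence $\theta_n=\beta$ and $\theta_j=\alpha$ for $j<n$. Since $\cos\beta<\cos\alpha$ unless $\beta=0$, the maximum of $\langle X_U,Y\rangle$ is attained exactly when
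$$R=e^{i\alpha}(I-vv^*)+e^{i\beta}vv^*.$$
Here $v$ is arbitrary and $Y(I-vv^*)=E_U(I-vv^*)$. This proves the claim. The maximum value is $(n-1)\cos\alpha+c\cos\beta$.

Let $\cC_c(W)$ be the cone generated by the $E_u$ and $X_U$ with $u\subseteq W\subseteq U$. For $Y_W=\diag(1,\dots,1,c)$, it is
$$\Bigl\{(H+icbI)\oplus(a+ib):H\in\bH_{n-1},\ H-\sqrt{a^2+(1-c^2)b^2}\,I\text{ is psd}\Bigr\},$$
with $b=0$ over $\IR$. These cones cover $\bM_{n,n}$. Indeed, every matrix is $K_0$-equivalent to some $\diag(s_1,\dots,s_{n-1},s_ne^{i\theta})$ with $s_1\ge\dots\ge s_n\ge0$. If $s_n=0$, this matrix lies in the displayed cone. Otherwise, choose $\beta$ with $\beta+\sum_{j<n}\alpha_j=\theta$, where $\alpha_j=\arcsin(cs_n\sin\beta/s_j)$. The equivalent matrix $\diag(s_1e^{i\alpha_1},\dots,s_{n-1}e^{i\alpha_{n-1}},s_ne^{i\beta})$ lies in the cone.

By the description of the maximizers, $\cC_c(W)$ is therefore exactly the cone over the face of $D_c$ exposed by $Y_W$. The formula shows that it is linearly isomorphic to $\cC_0(W)$. So its proper faces are generated by the $E_u$ with $u$ in a proper subspace of $W$, together with at most one $X_U$. This description does not involve $c$, and the face lattices are isomorphic.

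By Lemma \ref{sym} and the irreducibility of $K_0$, projectively equivalent bodies in this family are similar for the Frobenius norm. The extreme points $E_u$ of $D_c$ have norm $1$. The others have norm $\sqrt n/((n-1)\cos\alpha+c\cos\beta)<1$, and the smallest of these values is $\sqrt n/(n-1+c)$. Thus the ratio of the largest to the smallest norm of an extreme point determines $c$.
\end{proof}

\section{Final remarks and further questions}\label{sec4}

\begin{enumerate}
\item For $n\times n$ matrices with $n\ge3$ and $k\ne2$, Theorems \ref{main} and \ref{flex} show that $\bB_k$ is projectively unique if and only if $k\neq n-1$. For $n=3$ they decide all values of $k$.

\item For $m\ge3$, we have not decided the case $k=2$ with $m\ge4$, or the case $k=m-1$ with $m<n$. In the first, the sets $\Sigma(\ell)$ are not faces, so Lemma \ref{plane} does not apply to the rank-one extreme points. In the second, Proposition \ref{rankone} still holds when $m\ge4$, but there are no isotropic subspaces of dimension $k+2$. Our method needs planes, so it does not cover $m=2$.

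\item The lattice isomorphism in Theorem \ref{main} need not itself come from a projective map, which is why it is adjusted in Proposition \ref{rankone}. For example, every $g\in G$ induces an automorphism of the face lattice of $\bB_m$. This automorphism is projective only if congruence by $g$ preserves the space of Hermitian matrices with scalar diagonal blocks.

\item The isotropic subspaces of $Q$ form a polar space. It is natural to ask for the analogue of Theorem \ref{main} for the other polar spaces of rank at least three, which arise from symmetric, skew-symmetric and quaternionic matrices. More generally, one may ask which polar orbitopes \cite{BGH} are projectively unique.
\end{enumerate}

\end{document}
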